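\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\Diamond$\vspace{1em}}

\title{Steiner Systems of Growing Girth and a Sharp Threshold for Their Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $q>r\ge2$ and all large admissible $n$, we construct $(n,q,r)$-Steiner systems of girth at least $\left(\frac1{r-1}-o(1)\right)\frac{\log\log n}{\log\log\log n}$. We also show that this girth, with this constant, is a sharp threshold for counting. Below it, the girth condition leaves the logarithm of the number of Steiner systems asymptotically unchanged. Above it, that logarithm drops by at least a fixed proportion.
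\end{abstract}

\section{Introduction}

\subsection{High Girth Steiner Systems}

An \emph{$(n,q,r)$-Steiner system} is a family of $q$-subsets of $[n]$, called \emph{blocks}, that covers each $r$-subset of $[n]$ exactly once. It can exist only if $n$ is \emph{admissible}, meaning that $\binom{q-i}{r-i}$ divides $\binom{n-i}{r-i}$ for $0\le i<r$. Keevash~\cite{K14} proved that Steiner systems exist for all large admissible $n$. Further proofs are due to Glock, K\"uhn, Lo, and Osthus~\cite{GKLO16}, Delcourt and Postle~\cite{DPI}, and Keevash~\cite{K24}.

The \emph{girth} of a family of blocks is the least $j\ge2$ such that some $j$ of its blocks span at most $(q-r)j+r$ points; it is infinite if there is no such $j$. Erd\H{o}s~\cite{E73} conjectured in 1973 that Steiner triple systems of any prescribed girth exist for all large admissible $n$. After approximate solutions by Glock, K\"uhn, Lo, and Osthus~\cite{GKLO20} and by Bohman and Warnke~\cite{BW19}, this was proved by Kwan, Sah, Sawhney, and Simkin~\cite{KSSS}. For general $q$ and $r$, approximate solutions were found by Delcourt and Postle~\cite{DP22} and by Glock, Joos, Kim, K\"uhn, and Lichev~\cite{GJKKL}. The exact statement, known as the High Girth Existence Conjecture, was settled in 2024.

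\begin{thm}[Delcourt and Postle~\cite{DPII}]\label{thm:DP}
Fix $q>r\ge2$ and $g$. For every sufficiently large admissible $n$, some $(n,q,r)$-Steiner system has girth at least $g$.
\end{thm}

\subsection{Growing Girth}

How fast can the girth grow with $n$? This is asked in both~\cite{KSSS} and~\cite{GJKKL}. Lefmann, Phelps, and R\"odl~\cite{LPR93} showed that Steiner triple systems have girth $O(\log n/\log\log n)$. The authors of~\cite{KSSS} remark that their argument for triple systems seems to give girth $(\log\log n)^c$ for some $c>0$. For \emph{approximate} Steiner systems, girth $\Omega(\log\log n/\log\log\log n)$ was obtained in~\cite[Theorem 9.2]{GJKKL}. For exact systems with general parameters, we are not aware of any explicit rate.

Our first main result supplies one. Let $\St(n,g)$ be the number of $(n,q,r)$-Steiner systems on $[n]$ of girth greater than $g$, and put
$$g^*(n):=\frac1{r-1}\cdot\frac{\log\log n}{\log\log\log n},\qquad N:=\binom nr\Big/\binom qr.$$
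Every system has $N$ blocks, so there are at most $n^{(q-r+o(1))N}$ systems altogether.

\begin{thm}[Existence of Designs of Growing Girth]\label{thm:Lower}
Fix $q>r\ge2$ and $\varepsilon\in(0,1)$. For every sufficiently large admissible $n$, there is an $(n,q,r)$-Steiner system of girth greater than $(1-\varepsilon)g^*(n)$. In fact,
$$\St\big(n,(1-\varepsilon)g^*(n)\big)=n^{(q-r-o(1))N}.$$
\end{thm}

Thus Theorem~\ref{thm:DP} holds as soon as $n\ge\exp\left(g^{(r-1+o(1))g}\right)$. Our second main result is that the counting statement is best possible, including the constant $\frac1{r-1}$.

\begin{thm}[Sharpness of the Threshold]\label{thm:Upper}
For all $q>r\ge2$ there is $c>0$ such that, for every $\varepsilon\in(0,1)$ and all sufficiently large $n$,
$$\St\big(n,(1+\varepsilon)g^*(n)\big)\le n^{(q-r-c)N}.$$
\end{thm}

Since $c$ does not depend on $\varepsilon$, the exponent jumps at $g^*(n)$. The closest earlier counting results concern triple systems of fixed girth. A lower bound was proved in~\cite{KSSS}. Kwan and Pham~\cite{KP26} recently gave upper bounds in terms of variational problems, and determined the number of Pasch-free systems up to a factor $\exp(o(n^2))$.

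\begin{remark}
We do not determine the maximum possible girth. Theorem~\ref{thm:Upper} allows a smaller family of systems of girth well above $g^*(n)$; see Section~\ref{s:Conclusion}.
\end{remark}

\subsection{Refined Absorbers}

Our proof does not use Theorem~\ref{thm:DP} or any theorem on conflict-free matchings. It does use the following two results, neither of which involves girth. We state them for the host $K_n^r$, in the notation of Section~\ref{ss:Notation}. The first is a routine consequence of Chernoff's bound.

\begin{lem}[Reserve Lemma~\cite{DPI}]\label{lem:Reserve}
There is $\varepsilon_0>0$ such that for large $n$ and $n^{-\varepsilon_0}\le p\le1$, some $X\subseteq K_n^r$ with $\Delta(X)\le2pn$ has the following property. Every edge $e\notin X$ lies in at least $\varepsilon_0p^{\binom qr-1}n^{q-r}$ cliques of $X\cup\{e\}$.
\end{lem}

\begin{thm}[Refined Omni-Absorber Theorem, Delcourt and Postle~\cite{DPI}]\label{thm:Omni}
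There is $C$ such that for large $n$ and every $X\subseteq K_n^r$ with $\Delta(X)\le n/C$, there are $A\subseteq K_n^r\setminus X$ and a family $\mc H$ of cliques of $X\cup A$ with the following properties.
\begin{enumerate}
\item[(1)] $\Delta(A)\le C\max\{\Delta(X),\,n^{1-1/r}\log n\}$.
\item[(2)] Each member of $\mc H$ has at most one edge in $X$, and each edge is in at most $C$ members of $\mc H$.
\item[(3)] For each divisible $L\subseteq X$, some $\mc Q_A(L)\subseteq\mc H$ decomposes $L\cup A$.
\end{enumerate}
\end{thm}

\subsection{High Level Proof Overview}

The value $g^*(n)$ has a simple heuristic explanation. In a random family of $N$ blocks, a block lies in $g^{(r-1+o(1))g}$ forbidden configurations of size at most $g$. Avoiding them should cost that much entropy per block, and only $(q-r)\log n$ is available.

For Theorem~\ref{thm:Lower} we keep the framework of~\cite{DPII}. We reserve a sparse $r$-graph $X$, take an omni-absorber for it, replace each clique of $\mc H$ by a randomly placed \emph{booster}, and cover the remaining edges. Three changes allow $g$ to grow.
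\begin{enumerate}
\item[(1)] In~\cite{DPII}, boosters come from pairs of high girth designs of lower uniformity. We obtain boosters on $\exp(g^{O(1)})$ points directly from the pigeonhole principle, with no induction on $r$.
\item[(2)] We pass to a sparse random set of blocks, as in~\cite{DP22}, and delete its dense subsets. By submodularity, the remaining constraints form no short cycles.
\item[(3)] We run a greedy process in which the weight of each block is a martingale, as in the weighted nibble of Kahn~\cite{K96}. One potential per block then controls all forbidden configurations, both during the process and when the reserve is used.
\end{enumerate}

For Theorem~\ref{thm:Upper} we reveal about half of the blocks of a system. Since its girth is high, $r+1$ points generate many others through revealed blocks. We splice two such derivations into a fixed configuration that can be counted by the Cauchy--Schwarz inequality. This yields a hypergraph of conflicts on the unrevealed blocks, with bounded uniformity and normalized degree much larger than $\log n$. An entropy argument shows that few decompositions avoid these conflicts.

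\subsection{Outline of Paper}

Section~\ref{s:Lower} reduces Theorem~\ref{thm:Lower} to two statements. Section~\ref{s:Boosters} constructs boosters, and Sections~\ref{s:Scaffold} and~\ref{s:Cover} prove the two statements. Section~\ref{s:Upper} derives Theorem~\ref{thm:Upper} from a bound on conflict-free decompositions, which is proved in Section~\ref{s:Entropy}. Section~\ref{s:Conclusion} discusses what remains open.

\subsection{Notation}\label{ss:Notation}

We fix $q>r\ge2$ and put $d:=q-r$, $k:=\binom qr$ and $D:=\binom{n-r}d$. Implied constants may depend on $q$ and $r$, logarithms are natural, and $n$ is large. An \emph{edge} is an $r$-set of points and a \emph{block} is a $q$-set. An \emph{$r$-graph} $G$ is a set of edges, $K_n^r$ is the set of all edges on $[n]$, and $\Delta(G)$ is the largest number of edges of $G$ through an $(r-1)$-set. A \emph{clique} of $G$ is a block all of whose edges lie in $G$. We call $G$ \emph{divisible} if, for $0\le i<r$, the number of its edges through each $i$-set is a multiple of $\binom{q-i}{r-i}$.

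For a set $T$ of blocks, $V(T)$ is its union and $\partial T$ is the set of edges contained in its blocks. We call $T$ a \emph{packing}, or a \emph{decomposition} of $\partial T$, if no two of its blocks share an edge; then $\partial T$ is divisible. Let
$$\gap(T):=|V(T)|-d|T|.$$
A nonempty $T$ is \emph{tight} if $\gap(T)=r$ and \emph{dense} if $\gap(T)<r$. An \emph{obstruction} is a minimal set of at least two blocks with gap at most $r$, so girth is the least size of an obstruction. Two blocks form an obstruction exactly when they share an edge. All larger obstructions are packings and are called \emph{Erd\H{o}s configurations}.

We write $\pi^U:=\prod_{u\in U}\pi(u)$. An event holds \emph{with very high probability} (wvhp) if it fails with probability $n^{-\omega(1)}$. Finally, the number of sets of $i$ blocks is at most
\begin{equation}\label{eq:Trivial}
n^{qi}/i!\le n^{di}\exp(n^r).
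\end{equation}

\section{Proof of the Existence of Designs of Growing Girth}\label{s:Lower}

\subsection{Parameters}

In Sections~\ref{s:Lower}, \ref{s:Scaffold} and~\ref{s:Cover} we fix $\varepsilon\in(0,1)$ and set
$$g:=\lfloor(1-\varepsilon)g^*(n)\rfloor,\qquad K:=n^{1/g^2},\qquad\theta:=n^{-1/g^3},\qquad p:=n^{-1/g^4},\qquad M:=(\log n)^{1-\varepsilon/2}.$$
The choice of $g$ ensures that
\begin{equation}\label{eq:M}
2^{O(g)}g^{(r-1)g}=o(M).
\end{equation}
The notation $O^*(\cdot)$ hides a factor $\exp(g^{O(1)})$. Every such factor is $p^{-o(1)}$, and $(\log n)^{O(g)}=O^*(1)$. Let $\mc E$ be the family of Erd\H{o}s configurations on $[n]$ with at most $g$ blocks.

\subsection{Scaffolds}

The next definition collects everything that we prepare before running the greedy process.

\begin{definition}[Scaffold]
Let $X$ be an $r$-graph, let $B$ and $R$ be sets of blocks, and let $G:=K_n^r\setminus(X\cup\partial B)$. A block is \emph{main} if it is a clique of $G$. It is \emph{reserve} if one of its edges is in $G$ and the others are in $X$. We call $(X,B,R)$ a \emph{scaffold} if the following hold.
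\begin{enumerate}
\item[(S1)] $\Delta(X\cup\partial B)\le p^{1/2}n$. For each divisible $L\subseteq X$, some subset of $B$ of girth greater than $g$ decomposes $L\cup(\partial B\setminus X)$.
\item[(S2)] Each block of $R$ is main or reserve. Each edge of $G$ is in $K\pm K^{2/3}$ main blocks and at least $p^kK/4$ reserve blocks of $R$. No edge is in more than $3K$ blocks of $R$.
\item[(S3)] $R\cup B$ has no dense subset with at most $4g$ blocks.
\item[(S4)] For each $Q\in R$, no $F\in\mc E$ containing $Q$ has $F\setminus\{Q\}\subseteq B$, and
$$\sum_{F\in\mc E:\ Q\in F\subseteq R\cup B}K^{1-|F\cap R|}\le M.$$
\end{enumerate}
\end{definition}

In a scaffold $R\cap B=\emptyset$, since every block of $R$ has an edge in $G$.

\begin{thm}[Random Scaffold Theorem]\label{thm:Scaffold}
There is a random triple $(X,B,R)$ that is a scaffold with probability $1-o(1)$ and satisfies $\Prob{U\subseteq R}\le(2K/D)^{|U|}$ for every set $U$ of blocks.
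\end{thm}

\begin{thm}[Covering Theorem]\label{thm:Cover}
If $(X,B,R)$ is a scaffold, then there is a packing $P\subseteq R$ with $G\subseteq\partial P$ such that every member of $\mc E$ contained in $P\cup B$ is contained in $B$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:Lower}}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
Given a scaffold, take $P$ from Theorem~\ref{thm:Cover} and let $L:=X\setminus\partial P$. Then $K_n^r$ is the disjoint union of $\partial P$, $\partial B\setminus X$ and $L$. The first two have decompositions, the second by (S1) applied to the empty $r$-graph. Since $n$ is admissible, $L$ is therefore divisible. By (S1), some $B'\subseteq B$ of girth greater than $g$ decomposes $L\cup(\partial B\setminus X)$. So $P\cup B'$ is a Steiner system. Any obstruction in it with at most $g$ blocks would belong to $\mc E$ and hence lie in $B'$. Thus its girth exceeds $g$.

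By (S1), $|P|\ge N':=\lceil N-p^{1/2}n^r\rceil=(1-o(1))N$. So with probability at least $1/2$, the set $R$ of Theorem~\ref{thm:Scaffold} contains $N'$ blocks of some Steiner system of girth greater than $g$. A union bound gives
$$1/2\le\St(n,g)\cdot2^N(2K/D)^{N'}.$$
As $K=n^{o(1)}$, we obtain $\St(n,g)\ge n^{(d-o(1))N}$. The matching upper bound is~\eqref{eq:Trivial}.
\end{proof}

\section{High Girth Boosters}\label{s:Boosters}

In the language of~\cite{DPII}, the following theorem provides a small booster of high cogirth. The point is that a sparse random set of blocks has almost no small dense subsets, yet it contains more high girth packings than there are $r$-graphs for them to decompose.

\begin{thm}[Small Booster Theorem]\label{thm:Booster}
For every sufficiently large $\ell$, there are disjoint nonempty packings $P_0,P_1$ on at most $\lceil\exp(\ell^4)\rceil$ points such that $\partial P_0=\partial P_1$, both have girth greater than $\ell$, and $P_0\cup P_1$ has no dense subset with at most $\ell$ blocks.
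\end{thm}

\begin{proof}
Here asymptotics are as $\ell\to\infty$. Let $m:=\lceil\exp(\ell^4)\rceil$, $\Lambda:=\exp(\ell^3/2)$ and $\delta:=\exp(-\ell^2)$. Let $H$ contain each block on $[m]$ independently with probability $\Lambda m^{-d}$. Let $H'$ consist of the blocks of $H$ that lie in no dense subset of $H$ with at most $\ell$ blocks. Let $P$ contain each block of $H$ independently with probability $\delta/\Lambda$.

For $j\le\ell$ and $a\le r$, at most $(q\ell)^{q\ell}m^{dj+a}$ sets of $j$ blocks have gap at most $a$. Since $\Lambda^\ell\le\sqrt m$, it follows that
$$\E|P\setminus H'|\le\delta\ell^2(q\ell)^{q\ell}\Lambda^\ell m^{r-1}=o(\delta m^r).$$
Likewise, the expected number of obstructions in $P$ with at most $\ell$ blocks is at most $\ell(q\ell)^{q\ell}\delta^2m^r=o(\delta m^r)$. With probability $1-o(1)$ we have $|P|=(1+o(1))\delta m^r/q!$. Delete $P\setminus H'$ and one block from each of these obstructions. By Markov's inequality, with probability $1-o(1)$ the set $P$ contains a subset of $H'$ with $t:=\lceil\delta m^r/(2q!)\rceil$ blocks and girth greater than $\ell$.

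Fix $H$ for which this has conditional probability at least $1/2$. By a union bound, $H'$ has at least $\frac12(\Lambda/\delta)^t$ such subsets. Each decomposes an $r$-graph with $kt$ edges, and there are at most $\binom{m^r}{kt}\le(2q!/\delta)^{kt}$ such $r$-graphs. Since $\Lambda\ge4(2q!/\delta)^k$, two different subsets decompose the same $r$-graph. Removing their common blocks gives $P_0$ and $P_1$.
\end{proof}

\section{Random Scaffolds}\label{s:Scaffold}

In this section we prove Theorem~\ref{thm:Scaffold}.

\subsection{Probabilistic and Counting Tools}

The first lemma is a standard high moment bound, close to the weight systems of~\cite{KSSS}.

\begin{lem}\label{lem:Tail}
Let $\mathbf U$ be a random subset of a finite set $\Omega$, and let $\pi:\Omega\to[0,\infty)$ satisfy $\Prob{U\subseteq\mathbf U}\le\pi^U$ for all $U$. Let $s\ge1$, and let $a(U)\ge0$ vanish when $|U|>s$. Put $Z:=\sum_{U\subseteq\mathbf U}a(U)$ and $\mu(T):=\sum_{U\supseteq T}a(U)\pi^{U\setminus T}$. Then wvhp
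$$Z\le3\mu(\emptyset)+3(2s\log^2n)^s\max_{T\ne\emptyset}\mu(T).$$
\end{lem}

\begin{proof}
Let $m:=\lceil\log^2n\rceil$. Then $\E Z^m\le\sum a(U_1)\cdots a(U_m)\pi^{U_1\cup\dots\cup U_m}$. Sum over $U_m$ according to its intersection $T$ with $U_1\cup\dots\cup U_{m-1}$. There are at most $(sm)^s$ nonempty possibilities for $T$. Repeating this gives $\E Z^m\le\big(\mu(\emptyset)+(sm)^s\max_{T\ne\emptyset}\mu(T)\big)^m$. Now apply Markov's inequality.
\end{proof}

The next lemma is the Lov\'asz Local Lemma with weights $2\Prob{E}$ for the bad events $E$, together with the usual bound on the conditional distribution; see~\cite{HSS11}.

\begin{lem}\label{lem:LLL}
Consider finitely many independent random variables and finitely many bad events, each determined by at most $s$ variables. Suppose that for each variable, the probabilities of the bad events involving it sum to at most $1/(8s)$. Then with positive probability no bad event occurs. Conditioning on this multiplies the probability of any event determined by $t$ variables by at most $2^t$.
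\end{lem}

Let $\mc D$ be the family of minimal dense sets with at most $4g$ blocks.

\begin{proposition}\label{prop:Count}
Let $i\ge1$.
\begin{enumerate}
\item[(1)] For $a\le r$, $j\le4g$ and a set $I$ of points, there are $O^*(n^{dj+a-|I|})$ sets $F$ of $j$ blocks with $I\subseteq V(F)$ and $\gap(F)\le a$.
\item[(2)] A nonempty set $T$ of blocks lies in $O^*(n^{di-1})$ members of $\mc D$ of size $|T|+i$. If $|T|\ge2$, the same holds for $\mc E$.
\item[(3)] A block lies in at most $2^{O(g)}g^{(r-1)g}n^{di}$ members of $\mc E$ of size $i+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), choose the remaining points and then the blocks. For (2), apply (1) with $I=V(T)$. By minimality, $\gap(T)\ge r$ in the first case and $\gap(T)\ge r+1$ in the second. For (3), we may assume $i<g$. Choosing $di$ further points and then $i$ blocks gives at most
$$\frac{n^{di}}{(di)!}\cdot\frac{(di+q)^{qi}}{i!}\le2^{O(i)}i^{(r-1)i}n^{di}$$
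possibilities.
\end{proof}

\subsection{Placing the Boosters}

Fix $X$ from Lemma~\ref{lem:Reserve}, and then $A$ and $\mc H$ from Theorem~\ref{thm:Omni}. Put $Y:=X\cup A$, so that $\Delta(Y)=O(pn)$. We call the members of $\mc H$ \emph{roots}. A set of $i$ points lies in $O(1)$ roots if $i\ge r$, and in $O(pn^{r-i})$ roots if $i<r$.

Take $P_0,P_1$ from Theorem~\ref{thm:Booster} with $\ell=5g$. Fix $H_0\in P_0$, and fix a bijection from $H_0$ to each root $H$.

\begin{definition}[Placement]
A \emph{placement} at a root $H$ is an injection $\phi:V(P_0)\to[n]$ that extends this bijection and maps every edge of $\partial P_0$ not contained in $H_0$ to an edge outside $Y$. These images are the \emph{new edges} of $\phi$. We write $B(\phi):=\phi\big((P_0\cup P_1)\setminus\{H_0\}\big)$. The \emph{weight} $\pi(\phi)$ is $2$ divided by the number of placements at $H$.
\end{definition}

A uniformly random injective extension is a placement with probability $1-O^*(p)$. Hence for any set $I$ of $O(g)$ points, the placements at $H$ whose image contains $I$ have total weight
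\begin{equation}\label{eq:Place}
O^*(n^{-|I\setminus H|}).
\end{equation}

For a nonempty set $U$ of blocks, let $\sigma_1(U)$ be the total weight of all placements $\phi$ with $U\subseteq B(\phi)$. Let $\sigma(U)$ be the sum of $\prod_i\sigma_1(U_i)$ over all partitions $\{U_i\}$ of $U$, and let $\sigma(\emptyset):=1$.

Call a block \emph{clean} if it shares at most $r$ points with every root. A block with no edge in $A$ is clean, because a root has at most one edge in $X$. If $\phi$ is a placement at $H$ and $Q\in B(\phi)$, then $\{Q,H\}$ is not dense. So $Q$ has at most one edge in $Y$, and $Q$ is clean as well.

\begin{lem}\label{lem:Sigma}
The following hold.
\begin{enumerate}
\item[(1)] If $|U|\le4g$, then $\sigma(U)=O^*(n^{-d|U|})$.
\item[(2)] If a block $Q$ has no edge in $Y$, then $\sigma(\{Q\})=O^*(pn^{-d})$. The placements with a given new edge have total weight $O^*(p)$.
\item[(3)] If $Q$ is clean, then
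$$\sum_{F\in\mc E:\,Q\in F}\ \sum_{\emptyset\ne U\subseteq F\setminus\{Q\}}\sigma(U)\,n^{-d(|F|-|U|-1)}=O^*(p).$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $1\le|U|\le4g$. We split $\sigma_1(U)$ according to $I:=V(U)\cap H$, where $H$ is the root of the placement. If $U\subseteq B(\phi)$, then neither $U$ nor $U\cup\{H\}$ is dense. This means that $|V(U)|\ge d|U|+r$ and $|V(U)\setminus H|\ge d|U|$. By~\eqref{eq:Place}, the terms with $|I|<r$ contribute $O^*(pn^{r-|V(U)|})=O^*(pn^{-d|U|})$. A term with $|I|\ge r$ contributes $O^*(n^{-|V(U)\setminus I|})=O^*(n^{-d|U|})$, and it occurs only if all $r$-subsets of $I$ are in $Y$. As $U$ has $O^*(1)$ partitions, this proves (1) and the first part of (2). A new edge meets its root in fewer than $r$ points, so the same computation gives the second part.

For (3), fix $i:=|F|-1$. First consider those $F$ for which $V(F)$ contains an edge of $Y$ that is not contained in $Q$. Choosing a point of that edge outside $Q$ last, we see that there are $O^*(pn^{di})$ such $F$. By (1), they contribute $O^*(p)$.

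Now take any other $F$ and a nonempty $U\subseteq F\setminus\{Q\}$. Suppose a term with $|I|\ge r$ occurs in $\sigma_1(U)$. Then $I\subseteq Q$, and so $|I|=r$ because $Q$ is clean. Since $F$ is a packing, $|U|\ge2$. By the minimality of $F$ we then have $\gap(U)\ge r+1$, so $|V(U)\setminus I|\ge d|U|+1$. Therefore $\sigma_1(U)=O^*(pn^{-d|U|})$ for all such $U$, and the same bound follows for $\sigma(U)$. There are $O^*(n^{di})$ choices of $F$, which proves (3).
\end{proof}

\begin{lem}\label{lem:Place}
There is a random choice of one placement $\phi_H$ at each root $H$ such that any set $\mc P$ of placements is chosen with probability at most $\pi^{\mc P}$, and the following always hold. The chosen placements have pairwise disjoint sets of new edges. Every member of $\mc E\cup\mc D$ contained in $B:=\bigcup_HB(\phi_H)$ is contained in a single $B(\phi_H)$.
\end{lem}

\begin{proof}
Choose the $\phi_H$ uniformly and independently. Call a set of at least two placements at distinct roots \emph{bad} in either of two cases:
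\begin{itemize}
\item it consists of two placements with a common new edge, or
\item some $F\in\mc E\cup\mc D$ has a partition into nonempty parts $F_\phi\subseteq B(\phi)$, one for each of its members $\phi$.
\end{itemize}
Fix a placement $\phi$. We claim that $\pi^{\mc P\setminus\{\phi\}}$ sums to $O^*(p)$ over the bad sets $\mc P\ni\phi$. In the first case this follows from Lemma~\ref{lem:Sigma}(2). In the second case there are $O^*(1)$ choices of $T:=F_\phi$, and each contributes at most $\sum_{F\supsetneq T}\sigma(F\setminus T)$. The terms with $|T|=1$ and $F\in\mc E$ sum to $O^*(p)$ by Lemma~\ref{lem:Sigma}(3). The others sum to $O^*(1/n)$ by Proposition~\ref{prop:Count}(2) and Lemma~\ref{lem:Sigma}(1).

So Lemma~\ref{lem:LLL} applies with $s=4g$, and we condition on no bad set being chosen.
\end{proof}

From now on $B$ is this random set. One concentration lemma covers all of our needs.

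\begin{lem}\label{lem:Pairs}
Let $R$ be a random set of blocks such that, conditionally on the placements, $\Prob{U'\subseteq R}\le(2K/D)^{|U'|}$ for all $U'$. Let $\mc A$ be a fixed multiset of pairs $(U,U')$ of sets of blocks with $|U|+|U'|\le4g$. Put
$$\mu:=\sum_{(U,U')\in\mc A}\sigma(U)\Big(\frac{2K}D\Big)^{|U'|},\qquad\mu':=\max_{(T,T')\ne(\emptyset,\emptyset)}\ \sum_{\substack{(U,U')\in\mc A\\U\supseteq T,\ U'\supseteq T'}}n^{-d|U\setminus T|}(Kn^{-d})^{|U'\setminus T'|}.$$
Then wvhp at most $3\mu+O^*(\mu')$ pairs in $\mc A$ have $U\subseteq B$ and $U'\subseteq R$.
\end{lem}

\begin{proof}
Let $\Omega$ be the disjoint union of the placements and the blocks, and give each block the weight $2K/D$. Let $\mathbf U$ consist of the chosen placements and $R$. Consider a pair $(U,U')\in\mc A$ and a map assigning to each $Q\in U$ a placement $\phi$ with $Q\in B(\phi)$. The placements used, together with $U'$, form a subset of $\Omega$. We apply Lemma~\ref{lem:Tail}, where $a(\cdot)$ counts the ways in which a subset arises. Clearly $\mu(\emptyset)\le\mu$.

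Now fix a nonempty subset of $\Omega$ of size at most $4g$, consisting of placements $\mc P$ and blocks $T'$. There are $O^*(1)$ choices for the set $T$ of blocks assigned to members of $\mc P$ and for their assignment, and $(T,T')\ne(\emptyset,\emptyset)$. The assignments of $U\setminus T$ to other placements have total weight at most $\sigma(U\setminus T)$. Hence $\mu(\mc P\cup T')=O^*(\mu')$ by Lemma~\ref{lem:Sigma}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Scaffold}}

\begin{proof}[Proof of Theorem~\ref{thm:Scaffold}]
We use $X$ and $B$ as above and proceed by a series of claims.

\begin{claim}\label{cl:S1}
(S1) holds wvhp.
\end{claim}
\begin{proofclaim}
The $r$-graph $\partial B\setminus X$ consists of $A$ and the new edges. Given a divisible $L\subseteq X$, take $\phi_H(P_1)$ for each $H\in\mc Q_A(L)$, and take $\phi_H(P_0\setminus\{H_0\})$ for every other root. These blocks decompose $L\cup(\partial B\setminus X)$. The sets $B(\phi_H)$ are disjoint, since each of their blocks has a new edge. So by Lemma~\ref{lem:Place}, a member of $\mc E$ in this decomposition would lie in a copy of $P_0$ or $P_1$, which is impossible.

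For an $(r-1)$-set $f$, apply Lemma~\ref{lem:Pairs} to the pairs $(\{Q\},\emptyset)$ with $Q\supseteq f$. There are at most $n^{d+1}$ such $Q$, and $O(pn^{d+1})$ of them have an edge in $Y$. By Lemma~\ref{lem:Sigma}(1) and (2), $\mu=O^*(pn)$, while $\mu'=1$. So wvhp $\Delta(X\cup\partial B)=O^*(pn)\le p^{1/2}n$.
\end{proofclaim}

Call a block $Q$ \emph{forbidden} if $F\setminus\{Q\}\subseteq B$ for some $F\in\mc E$ containing $Q$. For an edge $e\notin Y$, let $\mc Q_1(e)$ be the set of blocks through $e$ with no edge in $A$. Let $\mc Q_2(e)\subseteq\mc Q_1(e)$ consist of those whose other edges all lie in $X$. By Lemma~\ref{lem:Reserve}, $|\mc Q_2(e)|\ge p^kn^d$.

\begin{claim}\label{cl:Forbidden}
Wvhp, for all $e\notin Y$ and $a\in\{1,2\}$, at most $p^{1/2}|\mc Q_a(e)|$ blocks of $\mc Q_a(e)$ are forbidden.
\end{claim}
\begin{proofclaim}
Apply Lemma~\ref{lem:Pairs} to the pairs $(F\setminus\{Q\},\emptyset)$ with $Q\in\mc Q_a(e)$ and $Q\in F\in\mc E$. By Lemma~\ref{lem:Sigma}(3), $\mu=O^*(p|\mc Q_a(e)|)$. If $\emptyset\ne T\subseteq F\setminus\{Q\}$, then $|V(T)\cup e|\ge d|T|+r+1$. This holds by minimality when $|T|\ge2$, and because $F$ is a packing when $|T|=1$. By Proposition~\ref{prop:Count}(1), there are $O^*(n^{d(i+1)-1})$ choices of $(F,Q)$ with $F\supseteq T$ and $|F|=|T|+i+1$. Hence $\mu'=O^*(n^{d-1})$, which suffices.
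\end{proofclaim}

If the conclusion of either claim fails, we put $R:=\emptyset$. Otherwise, call a main or reserve block a \emph{candidate} if it is not forbidden. The next step is the regularity boosting argument of~\cite{GKLO16}.

\begin{claim}
There are weights $w(Q)=(1+o(1))/D$ on the main candidates such that $\sum_{Q\supseteq e}w(Q)=1$ for all $e\in G$.
\end{claim}
\begin{proofclaim}
By Claims~\ref{cl:S1} and~\ref{cl:Forbidden}, each $e\in G$ is in $(1-\delta_e)D$ main candidates, where $\delta_e=o(1)$ uniformly. Since $\Delta(K_n^r\setminus G)=o(n)$, it follows that a $1-o(1)$ proportion of the blocks through any set of fewer than $r$ points are main candidates. Let $\mc Z_e$ be the family of $(q+r)$-sets containing $e$ all of whose $q$-subsets are main candidates. Then $|\mc Z_e|=(1-o(1))\binom nq$.

By Gottlieb's theorem~\cite{G66}, the inclusion matrix of $r$-subsets against $q$-subsets of a $(q+r)$-set is invertible. So for $Z\in\mc Z_e$ there is a function $\psi_{Z,e}=O(1)$, supported on the blocks inside $Z$, whose sum over the blocks through an edge $e'$ is $1$ if $e'=e$ and $0$ otherwise. Set
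$$w(Q):=\frac1D+\sum_{e\in G}\frac{\delta_e}{|\mc Z_e|}\sum_{Z\in\mc Z_e}\psi_{Z,e}(Q).$$
These weights have the required sums. Only $O(n^r)$ pairs $(Z,e)$ have $Q\subseteq Z$, so the correction is $o(n^{-d})$.
\end{proofclaim}

Let $R_0$ contain each main candidate $Q$ with probability $Kw(Q)$ and each reserve candidate with probability $K/D$, all independently. By Chernoff's bound, wvhp each edge of $G$ is in $K\pm K^{0.6}$ main and at least $p^kK/2$ reserve blocks of $R_0$, and no edge is in more than $3K$ blocks of $R_0$. Obtain $R$ from $R_0$ by deleting every block that lies in a member of $\mc D$ contained in $R_0\cup B$. Then $\Prob{U\subseteq R}\le(2K/D)^{|U|}$. By Lemma~\ref{lem:Place} and Theorem~\ref{thm:Booster}, $B$ contains no member of $\mc D$, so (S3) holds.

For (S2), fix an edge $e$. Apply Lemma~\ref{lem:Pairs} to $R_0$ and all ordered partitions $(U,U')$, with empty parts allowed, of members $F\in\mc D$ with $e\subseteq V(F)$. Proposition~\ref{prop:Count}(1) and (2) give $\mu=O^*(K^{4g}/n)$ and $\mu'\le1+O^*(K^{4g}/n)$. Since $K^{4g}=n^{o(1)}$, wvhp only $O^*(1)$ blocks through $e$ are deleted. This gives (S2).

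For (S4), no block of $R$ is forbidden. Fix a clean block $Q$ and $1\le i<g$. Apply Lemma~\ref{lem:Pairs} to the partitions $(U,U')$ of $F\setminus\{Q\}$ with $Q\in F\in\mc E$ and $|U'|=i$. Use Proposition~\ref{prop:Count}(3) when $U=\emptyset$, and Lemma~\ref{lem:Sigma}(3) otherwise. This gives
$$\mu\le\big(2^{O(g)}g^{(r-1)g}+O^*(p)\big)K^i.$$
By Proposition~\ref{prop:Count}(2), $\mu'\le1+O^*(K^i/n)=O^*(K^{i-1})$. Divide by $K^i$ and sum over $i$. By~\eqref{eq:M}, wvhp the sum in (S4) is at most $M$. A union bound over $e$ and $Q$ completes the proof.
\end{proof}

\section{Covering by a Weighted Greedy Process}\label{s:Cover}

In this section we fix a scaffold $(X,B,R)$ and prove Theorem~\ref{thm:Cover}.

\subsection{The Constraint Graph}

A \emph{constraint} is an edge of $K_n^r$ or a member of $\mc E$ contained in $R\cup B$. The \emph{constraint graph} is the bipartite graph that joins each block of $R\cup B$ to its $k$ edges and to the constraints in $\mc E$ that contain it.

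\begin{lem}\label{lem:Cycles}
The constraint graph has no cycle of length at most $8$.
\end{lem}

\begin{proof}
Suppose that tight sets $T,T'\subseteq R\cup B$ share a block and $|T\cup T'|\le4g$. Then
$$\gap(T\cup T')+\gap(T\cap T')=2r-|V(T)\cap V(T')|+|V(T\cap T')|.$$
By (S3), both $T\cup T'$ and $T\cap T'$ are tight, and $V(T)\cap V(T')=V(T\cap T')$. In particular, if $T$ is an obstruction and $|T\cap T'|\ge2$, then $T\subseteq T'$.

Let $Q_1C_1\dots Q_tC_t$ be a shortest cycle, where $2\le t\le4$ and the $C_i$ are constraints. Put $T_i:=C_i$ if $C_i\in\mc E$, and $T_i:=\{Q_i,Q_{i+1}\}$ otherwise, with indices modulo $t$. Each $T_i$ is an obstruction, and it is tight by (S3). If $t=2$, then $T_1=T_2$. So $C_1,C_2$ are distinct edges inside $Q_1\cap Q_2$, and $\{Q_1,Q_2\}$ is dense, a contradiction.

Let $t\ge3$. Since the cycle is shortest, the only intersections among the $T_i$ are $T_{i-1}\cap T_i=\{Q_i\}$. The set $T':=T_2\cup\dots\cup T_{t-1}$ is tight and $T_1\cap T'=\{Q_2\}$. Thus $T_1\cup T'$ is tight and $V(T_1)\cap V(T')=Q_2$. Now $T_t$ meets $T_1\cup T'$ in $\{Q_1,Q_t\}$, so $T_t=\{Q_1,Q_t\}$. Hence $C_t$ is an edge inside $Q_1\cap Q_t\subseteq Q_2$. But then $Q_2C_t$ is a chord, a contradiction.
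\end{proof}

\subsection{The Process}

Let $m:=n^q$. The process runs for $t_0:=\lfloor(1-\theta)m\rfloor$ steps. A block is \emph{taken} if it is in $B$ or has been selected. Initially every $Q\in R$ is \emph{alive}, with weight $y_0(Q):=1/K$. Blocks that are not alive have weight $0$.

An alive main block $Q'$ \emph{threatens} an alive block $Q$ if they share an edge, which includes the case $Q'=Q$, or if they are the only two blocks of some $F\in\mc E$ that are not taken. Let $h_t(Q)$ be the total weight of the blocks that threaten $Q$ at time $t$.

In each step we select at most one alive main block, choosing $Q'$ with probability $y_t(Q')/m$. All blocks that it threatens cease to be alive. Whether or not a block is selected, each block $Q$ that stays alive gets the weight
$$y_{t+1}(Q):=\frac{y_t(Q)}{1-h_t(Q)/m}.$$
Thus $y_t(Q)$ is a martingale. The selected blocks form a packing, and no edge of an alive block is covered by it. By (S4) and induction on $t$, we also have the following invariant.
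\begin{enumerate}
\item[($*$)] If $F\in\mc E$ meets $R$ and each of its blocks is alive or taken, then at least two of its blocks are alive.
\end{enumerate}

For $e\in G\cup X$, let $y_t(e)$ and $x_t(e)$ be the total weights of the main and of the reserve blocks through $e$. Let $\rho_t(e):=\prod_{s<t}(1-y_s(e)/m)$, which equals $1$ for $e\in X$. For an alive block $Q$, define the \emph{potential}
$$\Phi_t(Q):=\sum_F\ \prod_{\text{alive }Q'\in F\setminus\{Q\}}y_t(Q').$$
The sum is over those $F\in\mc E$ containing $Q$ in which each block is alive or taken. By (S4), $\Phi_0(Q)\le M$. Moreover,
\begin{equation}\label{eq:Hazard}
h_t(Q)\le\sum_{e\subseteq Q}y_t(e)+\Phi_t(Q).
\end{equation}

We track $\rho_t(e)y_t(e)$ and $\rho_t(e)x_t(e)$ while $e$ is not covered by a selected block, and $(1+6g/m)^{-t}\Phi_t(Q)$ while $Q$ is alive. The process \emph{fails}, and stops, if a tracked variable of the first two kinds differs from its initial value by more than $K^{-1/3}$, or if one of the third kind exceeds $M+1$.

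\begin{lem}\label{lem:Apriori}
Suppose that the process has not failed by time $t\le t_0$. Then $\rho_t(e)=1-t/m\pm2K^{-1/3}$ for each uncovered $e\in G$. For uncovered $e$ and alive $Q$,
$$\Phi_t(Q)\le(\log n)^{1-\varepsilon/3},\qquad x_t(e),\,y_t(e),\,h_t(Q)\le K^{o(1)},\qquad y_t(Q)\le K^{-1+o(1)}.$$
In particular, the next step is well defined.
\end{lem}

\begin{proof}
For $e\in G$ and $s<t$, (S2) gives $\rho_s(e)-\rho_{s+1}(e)=\rho_s(e)y_s(e)/m=(1\pm2K^{-1/3})/m$. This proves the estimate for $\rho_t(e)$, and so $\rho_t(e)\ge\theta/2=K^{-o(1)}$. Also $\Phi_t(Q)\le\exp(6g)(M+1)$. The bounds on $\Phi_t$, $x_t(e)$, $y_t(e)$ and $h_t$ follow. Finally, $\sum_{s<t}y_s(e)/m\le\log(1/\rho_t(e))$. So by~\eqref{eq:Hazard},
\[\log\big(Ky_t(Q)\big)\le2\sum_{s<t}\frac{h_s(Q)}m\le2k\log\frac2\theta+2(\log n)^{1-\varepsilon/3}=o(\log K).\qedhere\]
\end{proof}

\begin{lem}\label{lem:NoFail}
Wvhp the process does not fail.
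\end{lem}

\begin{proof}
Fix a tracked variable $Z_t$. Let $\xi_t:=Z_{t+1}-Z_t$ if the process has not failed by time $t$ and the edge or block concerned is still uncovered or alive at time $t+1$. Otherwise let $\xi_t:=0$. All expectations below are conditional on the history up to time $t$.

\begin{claim}
We have $\E\xi_t=0$ for the first two kinds of variable, and $\E\xi_t\le0$ for the third.
\end{claim}
\begin{proofclaim}
An edge $e$ stays uncovered with probability $1-y_t(e)/m=\rho_{t+1}(e)/\rho_t(e)$. If it is covered, then $y_{t+1}(e)=x_{t+1}(e)=0$. Since $\E y_{t+1}(e)=y_t(e)$ and $\E x_{t+1}(e)=x_t(e)$, the first assertion follows.

For the second, condition on $Q$ staying alive. This multiplies the selection probability of each block that does not threaten $Q$ by a factor in $[1,2]$. Consider the term of $\Phi_t(Q)$ given by $F$, and let $Q_1,\dots,Q_i$ be the other alive blocks of $F$. By Lemma~\ref{lem:Cycles}, no block outside $F$ threatens two of $Q,Q_1,\dots,Q_i$. The blocks inside $F$ have total weight at most $1$. So with probability at least $\sum_a(h_t(Q_a)-1)/m$, we select a block outside $F$ that makes the term vanish. If $Q_a$ is selected, which has probability at most $2y_t(Q_a)/m$, then the term is multiplied by at most $2/y_t(Q_a)$. Hence its expected growth factor is at most
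$$\Big(1-\sum_a\frac{h_t(Q_a)-1}m\Big)\prod_a\Big(1-\frac{h_t(Q_a)}m\Big)^{-1}+\frac{4g}m\le1+\frac{6g}m.$$
No new terms appear, so $\E\xi_t\le0$.
\end{proofclaim}

\begin{claim}
We have $|\xi_t|\le K^{-1+o(1)}$ and $\E|\xi_t|\le K^{o(1)}/m$.
\end{claim}
\begin{proofclaim}
By Lemma~\ref{lem:Apriori} and ($*$), $Z_t$ is a sum of terms of size at most $K^{-1+o(1)}$, with total at most $K^{o(1)}$. Say that a term is \emph{hit} if the selected block threatens a block whose weight occurs in it. A term that is not hit changes by a factor $1\pm K^{o(1)}/m$. A term that is hit changes by at most $K^{-1+o(1)}$, again by ($*$).

At most one term is hit when $\xi_t\ne0$. Indeed, two hit terms would give two distinct paths of length at most $4$ in the constraint graph, from $e$ or $Q$ to the selected block. This contradicts Lemma~\ref{lem:Cycles}, and so the first bound holds.

Each term is hit with probability at most $K^{o(1)}/m$. It then vanishes unless one of its own blocks is selected, and that case contributes at most $4g/m$ times the term in expectation, as above. This gives the second bound.
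\end{proofclaim}

Freedman's inequality~\cite{F75} concerns a martingale with increments bounded by $a$ and total conditional variance at most $v$. It says that the martingale ever moves by $z$ with probability at most $2\exp(-z^2/(2v+2az/3))$. We apply it to the increments $\xi_t-\E\xi_t$, with $a,v\le K^{-1+o(1)}$ and $z=K^{-1/3}$. The probability that $Z_t$ causes failure is at most $\exp(-K^{1/3-o(1)})$. There are $O(n^q)$ tracked variables, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Cover}}

\begin{proof}[Proof of Theorem~\ref{thm:Cover}]
Fix an outcome of the process that does not fail, and omit the subscript $t_0$. Put $\delta:=10\theta p^{-k}=\theta^{1-o(1)}$. Each uncovered $e\in G$ has $\rho(e)\le2\theta$, and so $x(e)\ge1/\delta$ by (S2). Each $f\in X$ has $x(f)\le4$.

Independently for each uncovered $e\in G$, choose an alive reserve block through $e$, picking $Q$ with probability $y(Q)/x(e)\le\delta y(Q)$. There are two kinds of bad events. In the first, two given blocks that share an edge of $X$ are both chosen. In the second, a given $F\in\mc E$ consists of taken blocks and at least one chosen block. By ($*$), such an $F$ has at least two chosen blocks.

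Given that $Q$ is chosen for $e$, the bad events containing $Q$ have total probability at most $4k\delta+\delta\Phi(Q)=o(1/g)$. By Lemma~\ref{lem:LLL} with $s=g$, all bad events can be avoided. Let $P$ consist of the selected and the chosen blocks. Then $P$ is a packing covering $G$, and by ($*$) it has the required property.
\end{proof}

\section{Proof of the Sharpness of the Threshold}\label{s:Upper}

The parameters of Section~\ref{s:Lower} are no longer in use.

\subsection{Counting Conflict-Free Decompositions}

For a set $\mc C$ of $h$-tuples of blocks and functions $W_1,\dots,W_h$ on blocks, let
$$\mc C(W_1,\dots,W_h):=\sum_{(Q_1,\dots,Q_h)\in\mc C}W_1(Q_1)\cdots W_h(Q_h).$$
We prove the following theorem in Section~\ref{s:Entropy}. The power of $\log n$ in (C2) does not depend on $h$, and this is what gives the sharp constant.

\begin{thm}[Conflict-Free Counting Theorem]\label{thm:Entropy}
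Let $h\ge2$, $\gamma>0$ and $\eta:=1/(50h^2)$. There is $c>0$ such that the following holds for large $n$. Let $G\subseteq K_n^r$, and let $\mc C$ be a set of $h$-tuples of distinct cliques of $G$ with the following properties.
\begin{enumerate}
\item[(C1)] Fixing $t$ coordinates leaves at most $n^{(h-1)d+\eta}$ tuples if $t=1$, and at most $n^{(h-t)d-1/2}$ tuples if $2\le t<h$.
\item[(C2)] We have $\mc C(W,\dots,W)\ge n^r\log n\log\log n$ for every function $W$ on the cliques of $G$ such that $0\le W\le n^{-d+\eta}$, $\sum_{Q\supseteq e}W(Q)\le1$ for all $e\in G$, and $\sum_QW(Q)\ge|G|/k-\gamma n^r$.
\end{enumerate}
Then at most $n^{d|G|/k-cn^r}$ decompositions of $G$ contain no tuple of $\mc C$.
\end{thm}

\subsection{Chains}

\begin{definition}[Chain]
Let $R$ be a packing and let $\beta$ be a tuple of $r+1$ distinct points that do not all lie in one block of $R$. For blocks $Q_1,\dots,Q_a\in R$, write $U_0$ for the set of points of $\beta$, $U_i:=U_{i-1}\cup Q_i$ and $w_i:=\min(Q_i\setminus U_{i-1})$. We call $Q_1,\dots,Q_a$ a \emph{chain} from $\beta$ with \emph{end} $w_a$ if all $w_i$ exist, $Q_1$ contains the first $r$ points of $\beta$, and each $Q_{i+1}$ contains $f\cup\{w_i\}$ for some $(r-1)$-set $f\subseteq U_{i-1}$ with $f\not\subseteq Q_i$. There are no chains from other tuples.
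\end{definition}

Let $b_i:=\binom{r+1+d(i-1)}{r-1}-r$ and $a_i:=b_1\cdots b_{i-1}$. Then $b_i\ge1$ and $b_i=\Theta(i^{r-1})$, so $a_i=i^{(r-1+o(1))i}$.

\begin{lem}\label{lem:Chains}
Let $R$ have girth greater than $2\ell$, and let $\beta$ be as above. For $i\le\ell$ there are at most $a_i$ chains of length $i$ from $\beta$, with equality if $R$ is a Steiner system. Two distinct chains of length $\ell$ have distinct ends and share no block outside their common initial segment.
\end{lem}

\begin{proof}
Consider a list of at most $2\ell$ distinct blocks of $R$, each having at least $r$ points in the union of $U_0$ and its predecessors. Then each has exactly $r$ points there. For the first block this holds by the choice of $\beta$. If it failed for the $i$th block with $i\ge2$, then the first $i$ blocks would span at most $di+r$ points.

The blocks of a chain are distinct, since $Q_{i+1}$ contains $w_i\notin U_{i-1}$ and $f\not\subseteq Q_i$. Hence $|U_i|=r+1+di$ and $Q_{i+1}\cap U_i=f\cup\{w_i\}$. There are $b_i$ choices of $f$, and different choices give different blocks. This proves the count.

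Let chains $(Q_a)$ and $(Q'_a)$ of length $\ell$ first differ at index $i\ge2$. The block $Q'_i$ has $r$ points in $U_{i-1}$. It cannot equal $Q_a$ with $a>i$, as then $Q_a$ would meet $U_{a-1}$ in these $r$ points and also in $w_{a-1}$. So we may append $Q'_i$ to the list $Q_1,\dots,Q_\ell$, and the first paragraph gives $w'_i\notin U_\ell$. Then $Q'_{i+1}\ni w'_i$ is not on the list either, and appending it gives $w'_{i+1}\notin U_\ell$. Continuing in this way proves the last assertion.
\end{proof}

\subsection{Frames}

Our conflicts are built from two copies of a fixed $r$-graph whose corresponding edges lie in blocks with a common point. For $r=2$ this is a repeated pattern in the sense of Conlon and Tyomkyn~\cite{CT21}. Write $v(I)$ for the number of vertices covered by an $r$-graph $I$.

\begin{lem}\label{lem:Pattern}
There is an $r$-graph $J$ with vertex set $[s]$, no isolated vertices and $j=2s-r$ edges, together with an edge $e_0\ni1$ and an $(r+1)$-set $I_0\subseteq[s]\setminus e_0$, such that the following hold.
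\begin{enumerate}
\item[(1)] $2v(I)-|I|\ge r+1$ for all $\emptyset\ne I\subsetneq J$.
\item[(2)] The vertex $1$ is in at least two edges, and $I_0\cup\{1\}$ contains no edge.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_0$ be a large constant. By the standard deletion method, there is an $r$-graph with at least twice as many edges as vertices and no Berge cycle of length at most $s_0$. Let $J$ be a minimal nonempty subgraph with $2v(J)-|J|\le r$. Minimality gives (1) and $2v(J)-|J|=r$. It also shows that no vertex of $J$ has degree one. A nonempty forest $I$ has $v(I)\ge(r-1)|I|+1$, so $2v(I)-|I|\ge r+1$. Hence $|J|>s_0$. Label a vertex of degree less than $2r$ as $1$, and take any edge $e_0\ni1$. A random $(r+1)$-set $I_0$ is suitable with probability $1-O(1/s)$.
\end{proof}

Fix such a $J$, depending only on $r$. Let $J'$ be the $r$-graph on $\{0,1,\dots,s\}$ obtained by replacing $1$ with $0$ in the edge $e_0$ only. Given $\varepsilon\in(0,1)$, put
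$$g:=\lfloor(1+\varepsilon)g^*(n)\rfloor,\qquad\ell:=\lfloor g/2\rfloor-j-1,\qquad Z:=2^{-\ell}a_\ell=(\log n)^{(1+\varepsilon)/2+o(1)},\qquad C_0:=\sum_{i\ge1}\frac{2^i}{a_i}.$$

Let $R$ be a packing of girth greater than $g$. Let $\Pi_R(\beta)$ be the set of ends of chains of length $\ell$ from $\beta$. Let $U_R(\beta)$ consist of the points of $\beta$ and of all chains of length at most $\ell$ from $\beta$. Then $|U_R(\beta)|\le\log n$. Write $\beta^-$ for the set of the first $r-2$ points of $\beta$.

Call points $v,v'$ \emph{$\beta$-linked} if $|\Pi_R(\beta)|\le2C_0Z$ and, for some $w\in\Pi_R(\beta)$, the set $\beta^-\cup\{w,v,v'\}$ has $r+1$ points and lies in a block of $R$. This relation is symmetric, and each point is $\beta$-linked to $O(Z)$ others.

\begin{definition}[Frame]
A \emph{frame} of $R$ is a tuple $x=(x_0,\dots,x_s)$ of distinct points such that $x(e):=\{x_i:i\in e\}\notin\partial R$ for all $e\in J'$, and $x_0,x_1$ are $\beta$-linked for the \emph{base} $\beta:=(x_i)_{i\in I_0}$.
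\end{definition}

\begin{lem}\label{lem:Frames}
Let $c_0:=2^{-j-3}/q$. Every Steiner system $S$ of girth greater than $g$ has a subset $R$ with at least $c_0Zn^s$ frames.
\end{lem}

\begin{proof}
Let $R$ contain each block of $S$ independently with probability $1/2$. All but $o(n^s)$ tuples $(x_1,\dots,x_s)$ have distinct entries and the following properties:
\begin{itemize}
\item the base $\beta$ lies in no block of $S$;
\item $x_1$ is in no block of $S$ with at least $r$ points in $U_S(\beta)$;
\item no $x_i$ with $i\notin I_0\cup\{1\}$ is in a block of $S$ with at least $r$ points in $U_S(\beta)\cup\{x_1\}$.
\end{itemize}
Fix such a tuple and one of the $a_\ell$ points $w\in\Pi_S(\beta)$. Let $Q^*$ be the block of $S$ through $\beta^-\cup\{w,x_1\}$, and let $x_0$ be another point of $Q^*$. By the last two properties, $x_0,\dots,x_s$ are distinct and $Q^*\not\subseteq U_S(\beta)$. Every $e\in J'$ has a vertex outside $I_0\cup\{0,1\}$. So the block of $S$ through $x(e)$ is neither $Q^*$ nor contained in $U_S(\beta)$.

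With probability at least $2^{-\ell-1-j}$, the set $R$ contains $Q^*$ and the chain ending in $w$, but no block through any $x(e)$. Condition on this event. By Lemma~\ref{lem:Chains}, the expectation of $|\Pi_R(\beta)|$ is at most $\sum_{i=1}^\ell(a_\ell/a_i)2^{i-\ell}\le C_0Z$. So $x$ is a frame with conditional probability at least $1/2$.

Each frame arises from at most $q$ points $w$, since $\beta^-\cup\{x_0,x_1\}$ determines $Q^*$. Thus the expected number of frames is at least $(1-o(1))2^{-j-2}Zn^s/q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Upper}}

\begin{proof}[Proof of Theorem~\ref{thm:Upper}]
Fix a packing $R$ of girth greater than $g$ with at least $c_0Zn^s$ frames. Let $G:=K_n^r\setminus\partial R$ and $h:=2j$.

A \emph{half} consists of a frame $x$ and, for each $e\in J'$, a clique $Q_e\supseteq x(e)$ of $G$ and a point $u_e\in Q_e\setminus x(e)$. A \emph{double} is an ordered pair of halves with the same points $u_e$; we use primes for the second half. A double is specified by the points $x_i$, $x'_i$, $u_e$ and the $d-1$ remaining points of each of its $h$ blocks. This is a list of $hd+r+2$ points. The double is a \emph{conflict} if
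\begin{itemize}
\item the points on this list are distinct,
\item $x_1,x'_1\notin U_R(\beta)\cup U_R(\beta')$, and
\item $x'_1$ is not in the block $Q^*$ of $R$ through $\beta^-\cup\{x_0,x_1\}$.
\end{itemize}
Let $\mc C$ be the set of $h$-tuples of blocks of conflicts. Every listed point lies in one of the $h$ blocks, so each tuple comes from $O(1)$ conflicts.

We count doubles as follows. Omit either one of $x_0,x_1$ and either one of $x'_0,x'_1$. This leaves $hd+r$ points. An omitted point has $O(Z)=n^{o(1)}$ possible values once its partner and the base of its frame are known.

\begin{claim}\label{cl:Conflict}
No Steiner system $S\supseteq R$ of girth greater than $g$ contains a tuple of $\mc C$.
\end{claim}
\begin{proofclaim}
The $h$ blocks of a conflict have gap $r+2$. Add the blocks of the two chains that witness the links, in order. Each has at least $r$ points already present, so the gap does not increase. Then add $Q^*$ and its counterpart for the second half. These are distinct new blocks, by the definition of a conflict and because blocks of $R$ are not cliques of $G$. Each has at least $r+1$ points already present. We obtain a subset of $S$ with at most $h+2\ell+2\le g$ blocks and gap at most $r$, a contradiction.
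\end{proofclaim}

\begin{claim}
(C1) holds.
\end{claim}
\begin{proofclaim}
A set of $t$ coordinates corresponds to subgraphs $J_1,J_2\subseteq J$ with $|J_1|+|J_2|=t$. Count $x_0,x_1$ as one point, and likewise $x'_0,x'_1$. Fixing these coordinates then determines, up to $O(1)$ choices,
$$v(J_1)+v(J_2)+|J_1\cup J_2|+(d-1)t=dt+a$$
of the $hd+r$ points, where $a:=v(J_1)+v(J_2)-|J_1\cap J_2|$. So at most $n^{(h-t)d+r-a+o(1)}$ tuples remain. If $t=1$, then $a=r$. If $2\le t<h$, then $a\ge r+1$. This is clear when $J_1\cap J_2=\emptyset$, and otherwise it follows from Lemma~\ref{lem:Pattern}(1) with $I=J_1\cap J_2$.
\end{proofclaim}

\begin{claim}
(C2) holds for some $\gamma>0$ depending only on $q$ and $r$.
\end{claim}
\begin{proofclaim}
Let $W$ be as in (C2). Call $f\in G$ \emph{poor} if $\sum_{Q\supseteq f}W(Q)<1/2$. There are at most $2k\gamma n^r$ poor edges. No edge of $J'$ contains both $0$ and $1$, so only $O(\gamma Zn^s)$ frames have some $x(e)$ poor. Choose $\gamma$ so that this is at most $c_0Zn^s/2$.

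Weigh each half or double by the product of $W$ over its blocks. The halves have total weight at least $2^{-j-1}c_0Zn^s$. There are at most $n^j$ choices for $(u_e)_{e\in J'}$. So by the Cauchy--Schwarz inequality, the doubles have total weight $\Omega(Z^2n^{2s-j})=\Omega(Z^2n^r)$.

At most $n^{hd+r-1+o(1)}$ doubles are not conflicts. Indeed, if two listed points coincide, they are not in the same frame, so we can choose the omitted points to be neither of them. If the second condition fails, then $x_1$ or $x'_1$ has $n^{o(1)}$ values given the two bases. If the third fails, then $x'_1$ has at most $q$ values given the first frame. These doubles have total weight at most $n^{r-1+h\eta+o(1)}$. Hence
$$\mc C(W,\dots,W)=\Omega(Z^2n^r)=n^r(\log n)^{1+\varepsilon+o(1)},$$
which is more than we need.
\end{proofclaim}

By Claim~\ref{cl:Conflict} and Theorem~\ref{thm:Entropy}, at most $n^{d(N-|R|)-cn^r}$ systems of girth greater than $g$ contain $R$. Here $c>0$ depends only on $q$ and $r$. By Lemma~\ref{lem:Frames}, every such system contains some $R$ of the kind we fixed. Summing over $R$ with~\eqref{eq:Trivial} gives
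\[\St(n,g)\le(N+1)\exp(n^r)\,n^{dN-cn^r}\le n^{(d-c)N}.\qedhere\]
\end{proof}

\section{An Entropy Bound for Conflict-Free Decompositions}\label{s:Entropy}

In this section we prove Theorem~\ref{thm:Entropy}. We use two known devices. One is passing to a spread subfamily, as in Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}. The other is \emph{pinning}, that is, revealing random coordinates until the conditional marginals stabilize~\cite{M08,RT12}. For related work on lower tails, see~\cite{KS23,KP26}.

\begin{proof}[Proof of Theorem~\ref{thm:Entropy}]
Let $c\in(0,1)$ be small. Suppose that the family $\mc F$ of decompositions containing no tuple of $\mc C$ has more than $n^{d|G|/k-cn^r}$ members. Let $\mc F(S_0)$ be the set of members containing $S_0$, and choose $S_0$ to maximize $|\mc F(S_0)|n^{(d-\eta)|S_0|}$. Let $\mathbf S$ be a uniformly random member of $\mc F(S_0)$ with $S_0$ removed. It has $N':=|G|/k-|S_0|$ blocks. By maximality,
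\begin{equation}\label{eq:Spread}
\Prob{U\subseteq\mathbf S}\le n^{(-d+\eta)|U|}\quad\text{for all }U.
\end{equation}
Comparing $S_0$ with $\emptyset$ bounds the entropy of $\mathbf S$:
\begin{equation}\label{eq:Entropy}
H(\mathbf S)\ge(dN'+\eta|S_0|-cn^r)\log n.
\end{equation}

Put $\tau:=n^{-1/(4h)}$. Given $\mathbf S$, let $R_1,R_2,\dots$ be independent samples, each containing every block of $\mathbf S$ independently with probability $\tau$. Let
$$W_t(Q):=\Prob{Q\in\mathbf S\mid R_1,\dots,R_t},\qquad\Psi(t):=\E\sum_QW_t(Q)\log\frac1{W_t(Q)}.$$
Then $\sum_QW_t(Q)=N'$ and $0\le\Psi(t)=O(n^r\log n)$. Since $W_t$ is a martingale, Pinsker's inequality gives, for $t\le t'$,
$$\E\|W_{t'}-W_t\|_1^2\le2N'\,\E\sum_QW_{t'}(Q)\log\frac{W_{t'}(Q)}{W_t(Q)}=2N'\big(\Psi(t)-\Psi(t')\big).$$
In particular $\Psi$ is nonincreasing. By pigeonhole, we may fix an integer $t\in[c/\tau,2c/\tau]$ with $\Psi(t)-\Psi(t+h)\le\tau n^{r+o(1)}$. Then
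\begin{equation}\label{eq:Pin}
\E\|W_{t+i}-W_t\|_1\le n^{r-1/(10h)}\quad\text{for }0\le i\le h.
\end{equation}

Let $W(Q):=W_t(Q)$ if this is at most $n^{-d+\eta}$, and $W(Q):=0$ otherwise. Let $Y$ be the indicator function of $\mathbf S$. Put
$$A_i:=\E\,\mc C(Y,\dots,Y,W,\dots,W),$$
with $Y$ in the first $i$ coordinates. The next three claims contradict one another.

\begin{claim}
If $c$ is small enough, then $A_0\ge\frac12n^r\log n\log\log n$.
\end{claim}
\begin{proofclaim}
A random set of blocks with marginals $z_Q$ has entropy at most $\sum_Qz_Q(1+\log(1/z_Q))$. By concavity, any part of this sum with $\sum z_Q=z$ is at most
$$z\big(1+\log(n^q/z)\big)\le dz\log n+n^r.$$
The left side of this bound gives $H(R_i)=O(\tau n^r\log n)$. So $H(R_1,\dots,R_t)=O(cn^r\log n)$, with an implied constant independent of $c$. Let $\lambda:=\|W_t-W\|_1$. Treating the blocks with $W_t>n^{-d+\eta}$ separately, we get
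$$H(\mathbf S\mid R_1,\dots,R_t)\le(dN'-\eta\,\E\lambda)\log n+2n^r.$$
Together with~\eqref{eq:Entropy}, these bounds yield $|S_0|+\E\lambda=O(cn^r/\eta)$, which is at most $\gamma n^r/2$ for small $c$. So with probability at least $1/2$ we have $\sum_QW(Q)\ge|G|/k-\gamma n^r$. Also $\sum_{Q\supseteq e}W(Q)\le1$, because $\mathbf S$ is a packing. The claim follows from (C2).
\end{proofclaim}

\begin{claim}
$A_i\ge A_{i-1}-o(n^r)$ for $1\le i\le h-1$.
\end{claim}
\begin{proofclaim}
Let $Y_a:=\tau^{-1}\mathbf 1_{R_{t+a}}$ and $f(Q):=\mc C(Y_1,\dots,Y_{i-1},\mathbf 1_{\{Q\}},W,\dots,W)$. Given $\mathbf S$ and $R_1,\dots,R_t$, the $Y_a$ are independent with mean $Y$. Moreover, $f$ is determined by $R_1,\dots,R_{t+i-1}$. Hence
$$A_{i-1}=\E\sum_QW(Q)f(Q),\qquad A_i=\E\sum_QY(Q)f(Q)=\E\sum_QW_{t+i-1}(Q)f(Q).$$
As $W\le W_t$, we obtain $A_{i-1}-A_i\le\E\big[\|W_{t+i-1}-W_t\|_1\max_Qf(Q)\big]$.

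To bound $f(Q)$, replace $W$ by $n^{-d+\eta}$ and each $Y_a$ by $\tau^{-1}\mathbf 1_{R'}$, where $R':=R_{t+1}\cup\dots\cup R_{t+h}$. By~\eqref{eq:Spread}, Lemma~\ref{lem:Tail} applies to $R'$ with $\pi\equiv h\tau n^{-d+\eta}$. By (C1), $\mu(\emptyset)=O(n^{h\eta})$. A nonempty $T$, together with $Q$, fixes between $2$ and $i\le h-1$ coordinates. So (C1) also gives $\mu(T)=O(\tau^{-h}n^{h\eta-1/2})\le1$. Thus wvhp $\max_Qf(Q)\le n^{2h\eta}=n^{1/(25h)}$, and always $f\le n^{O(1)}$. The claim now follows from~\eqref{eq:Pin}.
\end{proofclaim}

\begin{claim}
$A_{h-1}\le Cn^r\log n+o(1)$ for a constant $C$ depending on $q,r,h$ and $c$.
\end{claim}
\begin{proofclaim}
A \emph{completion} of $Q$ is a subset of $\mathbf S$ that forms the first $h-1$ coordinates of a tuple of $\mc C$ ending in $Q$. Let $f(Q):=\mc C(Y,\dots,Y,\mathbf 1_{\{Q\}})$. Then $A_{h-1}=\E\sum_QW(Q)f(Q)$, and $Q$ has at least $f(Q)/h!$ completions.

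Fix $Q$ and a set $T$ of blocks with $1\le|T|\le h-2$. Let $u:=12qh$. By (C1) and~\eqref{eq:Spread}, the probability that $u$ completions of $Q$ form a sunflower with kernel $T$ is at most $O(n^{h\eta-1/2})^u\le n^{-3qh}$. So with probability at least $1-n^{-2qh}$, there is no such sunflower for any $Q$ and $T$. Fix such an outcome of $\mathbf S$. By the sunflower lemma of Erd\H{o}s and Rado~\cite{ER60}, each block is in $O(1)$ completions of $Q$. Hence $Q$ has $\Omega(f(Q))$ pairwise disjoint completions.

Each of these lies in $R_1\cup\dots\cup R_t$ independently with probability at least $(c/2)^h$. If one of them does, then $W_t(Q)=0$, since $\mathbf S$ never contains a tuple of $\mc C$. So for large $C$, if $f(Q)>C\log n$, then $W(Q)>0$ with probability at most $n^{-2qh}$. Since $W\le1$, $\sum_QW(Q)\le n^r$ and $\sum_Qf(Q)\le n^{qh}$, the claim follows.
\end{proofclaim}

The first two claims give $A_{h-1}\ge(\frac12-o(1))n^r\log n\log\log n$, which contradicts the third.
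\end{proof}

\section{Concluding Remarks and Further Directions}\label{s:Conclusion}

By Lemma~\ref{lem:Chains}, a Steiner system of girth greater than $2\ell$ has at least $a_\ell$ points. This recovers the bound of~\cite{LPR93} for all $q$ and $r$. Together with Theorem~\ref{thm:Lower}, it shows that the largest girth $g_{\max}(n)$ of an $(n,q,r)$-Steiner system satisfies, for admissible $n$,
$$\frac{1-o(1)}{r-1}\cdot\frac{\log\log n}{\log\log\log n}\le g_{\max}(n)\le\frac{2+o(1)}{r-1}\cdot\frac{\log n}{\log\log n}.$$
We were unable to close this gap. By Theorem~\ref{thm:Upper}, no construction that yields $n^{(q-r-o(1))N}$ systems can improve the lower bound, even by a constant factor. We expect the lower bound to be the truth.

\begin{conj}\label{conj:Max}
For all $q>r\ge2$ and admissible $n\to\infty$, we have $g_{\max}(n)=(1+o(1))g^*(n)$.
\end{conj}

A natural step towards Conjecture~\ref{conj:Max} would be to show that $\St(n,(1+\varepsilon)g^*(n))\le n^{o(n^r)}$. Our proof does not give this, because it controls degenerate doubles and codegrees only when the conditional marginals are at most $n^{-(q-r)+\eta}$ for a small $\eta$.

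\end{document}
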